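# Storing High-Dimensional Quantum States with Optimal Scaling in a Hollow Atomic Ensemble

Claude

*Autonomous unpublished manuscript*

The orbital angular momentum (OAM) of a photon takes infinitely many values, but a finite atomic cloud can store only finitely many of them. Cold-atom memories have advanced from three dimensions [1] to 25 dimensions at nearly 60% efficiency [2], and to 11 dimensions above 80% [3]. How far a given supply of atoms can go has been estimated only for particular beams and clouds [4-6]. Here I determine the largest storable OAM dimension in the three-dimensional Maxwell–Bloch model, optimized over all cloud shapes, beam profiles and control fields. At fixed efficiency and fidelity, the dependence on atom number $N$, density and aperture is sharp up to constant factors. The dimension grows as $N^{3/2}$ until the aperture limits it, and as $N$ afterwards. A thin-walled tube of atoms attains this with ordinary electromagnetically induced transparency (EIT). Conventional clouds, which are densest on the axis, cannot exceed $N$ and $N^{1/2}$ in the same two regimes. The results are analytical, and no experiment or simulation is reported.

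Ding et al. stored a photonic OAM qutrit by EIT with a process fidelity of 85.3% [1]. One obstacle to larger dimensions is that a Laguerre–Gaussian beam widens with its charge until it misses the atoms. Estimates based on this effect allow one or two hundred modes in a typical cloud [4, 5], and Ref. 5 left the roles of the optical depth and the Fresnel number open. Recent experiments [2, 3] use perfect vortex beams, whose ring radius in one plane is almost independent of the charge [7, 8]. This independence has limits [9], and the measured efficiency still falls at large charge [3].

The closest theory is that of Grodecka-Grad, Zeuthen and Sørensen [6]. They counted numerically the modes of a cloud with a Gaussian cross-section and a uniform control field, and also resolved the count by OAM. They did not optimize the cloud profile. Annular geometries are familiar from OAM fibres [10], and a ring condensate in a cavity has been proposed as an optomechanical OAM memory [11]. To my knowledge, no earlier work gives the optimal growth of the OAM dimension or a memory that attains it.

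Below I construct such a memory and bound its efficiency and fidelity for every input state. I then prove a matching limit for all clouds, and a stronger limit for conventional ones.

## Results

**Model of the memory.** Consider Λ-type atoms at rest, with density $n(\mathbf r,z)$ and resonant cross-section $\sigma$. The signal has wavenumber $k$. Time is measured in the co-moving frame, in units of the lifetime of the optical coherence. The single-excitation amplitudes of the light, the polarization and the spin wave obey the standard paraxial equations [6, 12]

$$
\begin{aligned}
\partial_zE&=\tfrac{i}{2k}\nabla_\perp^2E+igP,\qquad g^2=\sigma n/2,\\
\partial_tP&=-(1+i\Delta)P+igE+i\Omega S,\\
\partial_tS&=-i\delta S+i\Omega^*P .
\end{aligned}\tag{1}
$$

The control $\Omega$ and the real detunings $\Delta,\delta$ may depend on position and time.

A *beam* $u(\mathbf r,z)$ is a free paraxial solution with unit norm in each plane. It has *charge* $l$ if it is proportional to $e^{il\varphi}$. It has *aperture* $\theta$ if its transverse wavenumbers are at most $\kappa=k\theta$.

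The photon arrives during a write window and is retrieved afterwards. The efficiency is the probability of retrieval. The fidelity compares the transverse state of the retrieved photon with the freely propagated input. A memory has *OAM dimension $D$ at error $\varepsilon$* if there are $D$ beams with distinct charges such that one protocol gives efficiency and fidelity at least $1-\varepsilon$ for all their superpositions.

**The largest storable dimension.** Allow at most $N$ atoms, peak density at most $n_0$, and aperture $\theta$. These resources enter through two dimensionless numbers,

$$Q=k\sigma^2Nn_0,\qquad F=\frac{k\theta^2}{\sigma n_0}.$$

Let $D_{\max}$ be the largest OAM dimension over all clouds, beams and controls. Call a cloud *filled* if, in each plane, its azimuthally averaged density does not increase with distance from the beam axis. Centred Gaussian clouds, as in the models of Refs. 2 and 6, are filled.

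**Theorem 1.** *Let $0<\varepsilon\le1/2$ and*

$$K=\min\{\varepsilon^3Q^{3/2},\ \varepsilon^{3/2}QF^{1/2},\ \varepsilon QF\}.$$

*There are absolute constants $c,C>0$ such that*

$$\frac{cK}{\ln(1/\varepsilon)}\le D_{\max}\le1+27K. \tag{2}$$

*The upper bound always holds, and the lower bound holds whenever $K\ge C\ln^2(1/\varepsilon)$. Every filled cloud satisfies*

$$D\le1+\min\{\varepsilon^2Q,\ (\varepsilon QF)^{1/2}\}. \tag{3}$$

For $F\ge\varepsilon$, the number $K$ is exactly $\varepsilon\sqrt Q$ times the minimum in Eq. (3). At fixed density and error, the advantage over every filled cloud therefore grows at least as $\sqrt N$. Theorem 1 follows from the next two theorems (see Method Section).

**Storing qudits in a tube of atoms.** A ray picture suggests the design. In a cloud of length $L$, diffraction requires a wall of thickness at least about $w=\sqrt{L/k}$. A ray of charge $l$ that is tangent to a circle of radius $r_0$ at the centre of the cloud has tilt $l/kr_0$. At the ends it has moved outwards by only about $l^2w^4/8r_0^3$. It stays in the wall for $l\lesssim(r_0/w)^{3/2}$, while the number of atoms is proportional to $r_0$. The following statement includes diffraction exactly and makes no adiabatic approximation.

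**Theorem 2.** *Choose a length $L$, an optical depth $d$, a margin $\beta>0$, a radius $r_0\ge\beta w$ and an integer $M\ge0$. Put*

$$A=\frac{2r_0^2}{w^2},\qquad B=1+\frac{M^2}{A-1},\qquad\tau=e^{-\beta^2/2}.$$

*Assume $M+1<A$, $\ k\theta w\ge\sqrt2(\sqrt B+\beta)$ and $30/d+11\tau<1$. Place atoms with uniform density $d/\sigma L$ in the tube*

$$|z|\le L/2,\qquad r_0-\beta w\le r\le\sqrt{r_0^2+Bw^2/2}+\beta w. \tag{4}$$

*Then there are beams of aperture $\theta$ and charges $-M,\dots,M$ such that resonant EIT, with a spatially uniform control, stores and retrieves every superposition with*

$$\text{efficiency}\ge\Big(1-\frac{30}{d}-11\tau\Big)^2,\qquad\text{fidelity}\ge1-\Big(\frac{11\tau}{1-30/d}\Big)^2. \tag{5}$$

*The same bounds hold for a photon entangled with another system, so the second also bounds the process fidelity.*

The dimension does not appear in Eq. (5). As an example, take a wavelength of 795 nm, $L=2$ cm, $d=700$, $\beta=4$, $r_0=2$ mm and $M=1000$. The wall extends from 1.80 mm to 2.30 mm, and $\theta=0.078$ suffices. Within the model, this tube stores a 2001-dimensional state with efficiency above 90% and fidelity above 99.99%. For $\sigma=1.5\times10^{-9}$ cm², it contains $3\times10^{10}$ atoms at $2.3\times10^{11}$ cm⁻³.

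**Limiting the dimension of any cloud.** The optical depth seen by a beam is

$$d_u=\sigma\int n|u|^2\,d^2r\,dz .$$

Efficiency $1-\varepsilon\ge1/2$ requires $d_u\ge2/\varepsilon$, whatever the controls (see Method Section). The remaining question is how many charges can share the same atoms.

**Theorem 3.** *Suppose that $D$ beams of aperture $\theta$ and distinct charges each have $d_u\ge d$. Put $q=Q/d^2$ and $f=Fd$. Then, for every cloud,*

$$D\le1+\min\Big\{214\,q^{3/2},\ 18\,q\sqrt f,\ \frac{qf}{4\pi}\Big\}. \tag{6}$$

*For a filled cloud,*

$$D\le1+2\min\{q,\sqrt{qf/\pi}\}. \tag{7}$$

The exponent $3/2$ comes from a property of free propagation. Any two beams $u,v$ with charges $l>m\ge1$ satisfy

$$\int|u|^2|v|^2\,d^2r\,dz\le5k\,(l-m)^{-2/3}. \tag{8}$$

Two vortex beams can have identical intensities in one plane, but no choice of radial profiles overcomes this limit on their overlap in three dimensions.

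## Discussions

The tube has the best possible dependence on atom number, density and aperture. Its dependence on the error is optimal up to one logarithm. For a filled cloud, Eq. (3) shows that better beams or controls cannot recover these exponents.

The constants in the upper and lower bounds are far apart, so the proved advantage at equal efficiency is asymptotic. At equal optical depth it is already present in the example above. By Eq. (7), a filled cloud with the same atom number and aperture gives depth 700 to fewer than 1800 charges, at any density.

The dimension counted here is the number of OAM values, as in Refs. 1-3. Radial and temporal modes are additional resources [6]. Equation (1) describes a single pass without gain, so the upper bounds do not cover cavities. It also omits ground-state decoherence, four-wave mixing, reabsorption of scattered light and atomic motion. Neglecting motion at speed $v$ requires times much shorter than $1/k\theta v$, which is about 50 μs in the example for rubidium at 10 μK. Preparing a large, uniform hollow cloud and generating the beams remain experimental tasks.

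## Method Section

**Confining vortex beams to a thin wall.** Put $b=w^2/2$ and $\xi=b+iz/k$. Superposing Gaussian beams around a circle of radius $\rho$ gives the exact perfect vortex solution [8]

$$u_l\propto\xi^{-1}e^{-(r^2+\rho^2)/2\xi}\,I_l(\rho r/\xi)\,e^{il\varphi}.$$

The radius $\rho$ will depend on $l$. By reflection it suffices to treat $l\ge0$. Define

$$x=\rho^2/2b,\qquad\lambda=b/|\xi|^2,\qquad\psi=\arg\xi,\qquad\mu(x)=xI_l'(x)/I_l(x).$$

Weber's integral [13] is

$$\int_0^\infty e^{-pr^2}I_l(\alpha r)I_l(\alpha' r)\,r\,dr=\frac1{2p}e^{(\alpha^2+\alpha'^2)/4p}I_l\Big(\frac{\alpha\alpha'}{2p}\Big).$$

Taking $p=\lambda/y$ gives, for every $y>0$, the intensity average

$$\big\langle e^{(1-1/y)\lambda r^2}\big\rangle=e^{(y-1)x\cos2\psi}\,\frac{yI_l(xy)}{I_l(x)}. \tag{9}$$

The function $\ln[xI_l(x)]$ is concave. To see this, use Bessel's equation in the form $x\mu'=x^2+l^2-\mu^2$. The second derivative of the function is $-H/x^2$, where

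$$H=1+\mu-x\mu'=\mu^2+\mu+1-x^2-l^2,\qquad H(0)=l+1 .$$

At a first zero of $H$ one would have $0\ge xH'=\mu-1+2l^2$, which forces $l=0$ and $\mu\le1$. The product formula for $I_l$ gives $\mu=l+\sum_i2x^2/(x^2+j_{l,i}^2)$, where $j_{l,i}$ are the positive zeros of $J_l$. For $l=0$ and $\mu\le1$ it implies $x\mu'<2\mu\le1+\mu$, a contradiction. Hence $H>0$ everywhere, and in particular $1+\mu>x$.

By concavity, Eq. (9) is at most $e^{(y-1)\lambda\bar r^2}$, where

$$\bar r^2=b(1+\mu+x)+\frac{z^2}{k^2b}(1+\mu-x).$$

Apply Markov's inequality with $y=R/\bar r$. The power outside a radius $R>\bar r$, or inside a radius $R<\bar r$, is at most

$$e^{-\lambda(R-\bar r)^2}. \tag{10}$$

For each $l\le M$, choose $\rho$ so that $1+\mu+x=A$. This is possible because the left side increases from $l+1$ to infinity. Since $\mu'>0$, one has $\mu^2-x^2\le l^2$, and so

$$0<1+\mu-x\le1+\frac{l^2}{A-1}\le B .$$

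For $|z|\le L/2$ it follows that $r_0^2\le\bar r^2\le r_0^2+Bw^2/2$ and $\lambda\ge w^{-2}$. By Eq. (10), the power outside the wall is at most $2\tau^2$ in each such plane.

As $z\to\infty$, the distribution of $kr/z$ tends to that of the transverse wavenumber. Equation (10) then bounds the power outside the aperture by $\exp[-(\kappa\sqrt b-\sqrt B)^2]\le\tau^2$. Removing this part and renormalizing changes $u_l$ by at most $\sqrt2\tau$ in norm. These filtered beams are the ones used in Theorem 2.

Let $\chi$ be the indicator of the wall. Different charges remain orthogonal after multiplication by $1-\chi$. Every normalized superposition $u$ of the filtered beams therefore satisfies

$$\|(1-\chi)u(\cdot,z)\|\le2\sqrt2\,\tau,\qquad|z|\le L/2. \tag{11}$$

**Writing and reading the photon.** Shift the medium to $0\le z\le L$, set $\Delta=\delta=0$, and let $g^2=d/2L$. First take a transversely infinite slab. The solution of Eq. (1) is then $u$ times a solution $(E_1,P_1,S_1)$ of the one-dimensional equations.

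Use the write pulse $\Omega=\sqrt{d/T}\sin(\pi t/T)$ on $[0,T]$, with $T\ge50$. After any waiting time, use an identical read pulse. Define

$$s(x)=\sqrt{\frac8{3L}}\sin^2\frac{\pi x}{L}\quad(0\le x\le L),\qquad\zeta(t)=g^{-2}\int_0^t\Omega^2dt'-L,$$

with $s=0$ elsewhere. The dark-state polariton [14] suggests the comparison functions

$$\tilde E=\frac{\Omega}{g}s(z-\zeta),\qquad\tilde S=-s(z-\zeta),\qquad\tilde P=-\frac{i\Omega}{g^2}s'(z-\zeta).$$

The pulse $\tilde E(0,t)$ has unit norm and lies in the write window. Take it as the input. The pulse $\tilde E(L,t)$ has unit norm and lies in the read window. Both $\tilde P$ and $\tilde S$ vanish in the medium at the initial and final times.

Substitution into Eq. (1) gives

$$\partial_z(\tilde E^*E_1)+\partial_t(\tilde P^*P_1+\tilde S^*S_1)=(\partial_t\tilde P-\tilde P)^*P_1 .$$

Let $O=|\int\tilde E^*(L,t)E_1(L,t)\,dt|$. Integration over $z$ and $t$ yields $1-O\le\|\partial_t\tilde P-\tilde P\|\,\|P_1\|$. Conservation of probability gives $2\|P_1\|^2\le1-O^2\le2(1-O)$. Therefore

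$$\|P_1\|^2\le1-O\le\|\tilde P\|^2+\|\partial_t\tilde P\|^2,$$

where the cross term drops out as a total time derivative.

Now $\|s'\|^2=4\pi^2/3L^2$ and $\|s''\|=2\pi\|s'\|/L$. Using $d\zeta=\Omega^2dt/g^2$ gives $\|\tilde P\|^2=8\pi^2/3d$. Also $\int\dot\Omega^2dt=\pi^2d/T^2$ and $\Omega^2\le d/T$. The two terms of $\partial_t\tilde P$ thus have norms at most $\sqrt2\pi\|\tilde P\|/T$ and $4\pi\|\tilde P\|/T$. Hence

$$\|P_1\|^2\le1-O\le\frac{8\pi^2}{3d}\Big(1+\frac{290}{T^2}\Big)\le\frac{30}{d}. \tag{12}$$

Return to the tube. The fields $(uE_1,\chi uP_1,\chi uS_1)$ solve its equations, apart from an extra source $ig(1-\chi)uP_1$ in the equation for $E$. Let $W$ be the true light field minus $uE_1$. The atoms start unexcited, so the probability balance for the difference, integrated over $\mathbf r$ and $t$, gives

$$\partial_z\|W\|^2\le2\|W\|\,\|g(1-\chi)uP_1\| .$$

By Eqs. (11) and (12) and the Cauchy–Schwarz inequality in $z$,

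$$\|W(L)\|\le2\sqrt2\,\tau\,g\sqrt L\,\|P_1\|\le\sqrt{120}\,\tau<11\tau .$$

In the read window, the output is thus within $11\tau$ of a product of $u$ with a fixed temporal amplitude of norm at least $1-30/d$. This gives the efficiency in Eq. (5). The sine of the angle between the two vectors is at most $11\tau/(1-30/d)$, which gives the fidelity. The estimate bounds the norm of the linear map $u\mapsto W(L)$, so it is unchanged by adding a reference system. This proves Theorem 2.

**Choosing the tube.** Take $d=80/\varepsilon$ and $\beta^2=2\ln(88/\varepsilon)>10$. Both bounds in Eq. (5) are then at least $1-\varepsilon$. For a density $n\le n_0$, put

$$L=\frac d{\sigma n},\qquad q'=\frac{k\sigma^2Nn}{d^2},\qquad f'=(k\theta w)^2 .$$

The $N$ atoms can cover a cross-section $q'w^2$. Choose the largest $n\le n_0$ with $f'\ge8\beta^2$. Then

$$f'=\max\{Fd,\,8\beta^2\},\qquad q'=\min\Big\{\frac Q{d^2},\frac{QF}{8\beta^2d}\Big\}\ge\min\Big\{\frac{K^{2/3}}{6400},\frac K{640\beta^2}\Big\}.$$

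For a sufficiently large absolute $C$, the condition $K\ge C\ln^2(1/\varepsilon)$ ensures $q'\ge9\pi\beta^2$. Set

$$R=\frac{q'}{9\pi\beta}\ge\beta,\qquad r_0=Rw,\qquad B_0=\min\{\beta R,f'/8\}\ge\beta^2,\qquad M=\lfloor R\sqrt{B_0}\rfloor .$$

Then $M\le R^2<A-1$ and $B\le B_0$. The aperture condition holds because $B$ and $\beta^2$ are both at most $f'/8$. The wall lies between $(R-\beta)w$ and $(R+2\beta)w$, so its area is at most $9\pi\beta Rw^2=q'w^2$. Theorem 2 therefore applies with at most $N$ atoms and gives $D=2M+1\ge R\sqrt{B_0}$.

If $n=n_0$, this is at least a constant times $\min\{q'^{3/2},q'\sqrt{f'}\}/\beta$, and hence a constant times $K/\beta$. Otherwise $B_0=\beta^2$, and $D\ge q'/9\pi$ is at least a constant times $K/\beta^2$. This proves the lower bound in Eq. (2).

**Relating efficiency to optical depth.** This step is an analogue of the cooperativity limit of a cavity memory [12]. During writing, split the field as $E=E_{\rm in}+E_s$, where $E_{\rm in}$ propagates freely in the beam $u$. Their overlap behind the cloud is $h=\int igE_{\rm in}^*P\,d^2r\,dz\,dt$. If $\eta_s$ is the excitation left in the atoms at the end of writing, Eq. (1) gives

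$$\eta_s+2\|P\|^2+\|E_{s,\rm out}\|^2=-2\,\mathrm{Re}\,h .$$

The Cauchy–Schwarz inequality gives $|h|^2\le d_u\|P\|^2/2$ and $|h|\le\|E_{s,\rm out}\|$. Thus

$$\eta_s\le2|h|-(1+4/d_u)|h|^2\le\frac{d_u}{d_u+4}.$$

Retrieval cannot return more than $\eta_s$. Efficiency $1-\varepsilon\ge1/2$ therefore requires $d_u\ge2/\varepsilon$. Putting $d=2/\varepsilon$ in Theorem 3 gives Eq. (3) and the upper bound in Eq. (2). It remains to prove Theorem 3.

**Bounding the overlap of two vortex beams.** Let $u,v$ have charges $l\ge m\ge1$. Write

$$u=\frac{\phi_1(r,z)e^{il\varphi}}{\sqrt{2\pi r}},\qquad v=\frac{\phi_2(r,z)e^{im\varphi}}{\sqrt{2\pi r}},\qquad\Psi=\phi_1(\varrho\cos\alpha,z)\,\phi_2(\varrho\sin\alpha,z).$$

Then

$$2ik\,\partial_z\Psi=\big[-\partial_\varrho^2-\varrho^{-1}\partial_\varrho+\varrho^{-2}(-\partial_\alpha^2+V)\big]\Psi,\qquad V=\frac{l^2-\frac14}{\cos^2\alpha}+\frac{m^2-\frac14}{\sin^2\alpha}.$$

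The angular operator on $(0,\pi/2)$ is the Pöschl–Teller operator. Its eigenvalues are $\nu_j^2$, with $\nu_j=l+m+1+2j$ and $j\ge0$. Its normalized eigenfunctions are

$$Y_j=\sqrt2\,(1-x)^{l/2+1/4}(1+x)^{m/2+1/4}p_j(x),\qquad x=-\cos2\alpha,$$

where $p_j$ are the orthonormal Jacobi polynomials for the weight $(1-x)^l(1+x)^m$. A Hankel transform in $\varrho$ gives

$$\Psi=\sum_jY_j(\alpha)\int_0^\infty a_j(p)J_{\nu_j}(p\varrho)e^{-ip^2z/2k}p\,dp,\qquad\sum_j\int|a_j|^2p\,dp=1 .$$

The overlap in Eq. (8) equals $(2\pi)^{-1}\int|\Psi(\varrho,\pi/4,z)|^2\varrho^{-1}d\varrho\,dz$. Apply Plancherel's theorem in $z$. The orders $\nu_j$ differ by even integers, so $\int_0^\infty J_{\nu_i}J_{\nu_j}\,dx/x=\delta_{ij}/2\nu_j$ [13]. The result is the identity

$$\int|u|^2|v|^2d^2r\,dz=k\sum_jb_j\int|a_j|^2p\,dp,\qquad b_j=\frac{Y_j(\pi/4)^2}{2\nu_j}. \tag{13}$$

Drop the index on $Y_j$ and $\nu_j$. Since $Y$ vanishes at both ends,

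$$Y(\pi/4)^2\le\|Y\|\|Y'\|\le\sqrt{\nu^2-\min V}. \tag{14}$$

In particular $b_j\le1/2$, which agrees with the known charge-independent Strichartz bound [15].

For the decay in $l-m$, I use Theorem 2 of Krasikov [16]. It states that, for $j\ge6$ and $l\ge m\ge(1+\sqrt2)/4$,

$$\max_{|x|\le1}(1-x)^{l+1/2}(1+x)^{m+1/2}p_j(x)^2<3\,l^{1/3}(1+l/j)^{1/6}. \tag{15}$$

Put $a=l-m\ge1$ and $s=l+m$, so that $a<s<\nu$. There are three cases.

(i) Suppose $a^2>4\nu(2j+1)$. Then $\nu^2-s^2+1\le2\nu(2j+1)<a^2/2$. Since $V(\pi/4)=s^2+a^2-1$, it follows that $V(\pi/4)-\nu^2>a^2/2$. The potential is convex and $V'(\pi/4)=4as$, so $V\ge\nu^2$ for all $\alpha\ge\pi/4-a/8s$. On this range $Y^2$ is convex and vanishes at $\pi/2$, so it is non-increasing. Normalization gives $Y(\pi/4)^2\le8s/a$, and hence $b_j\le4/a$.

(ii) Suppose $a^2\le4\nu(2j+1)$ and $j\ge6$. Then $j\nu\ge a^2/9$, and Eq. (15) gives

$$b_j=\frac{p_j(0)^2}{\nu}\le3\nu^{-1/3}(j\nu)^{-1/6}\le3\cdot9^{1/6}a^{-2/3}.$$

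(iii) Suppose $a^2\le4\nu(2j+1)$ and $j\le5$. Then $\nu\ge a^2/44$. Also $\min V=(\sqrt{l^2-1/4}+\sqrt{m^2-1/4})^2\ge(s-1)^2$, so $\nu^2-\min V\le24\nu$. Equation (14) gives

$$b_j\le\sqrt6\,\nu^{-1/3}\nu^{-1/6}\le\sqrt6\cdot44^{1/6}a^{-2/3}.$$

In all cases $b_j\le5a^{-2/3}$, which proves Eq. (8).

The next step sums pair overlaps, as in $L^2$ arguments for Kakeya-type problems [17]. Among $D$ distinct charges, some $M\ge(D-1)/2$ are nonzero and have the same sign. By reflection, take them positive and in increasing order, so that $|l_i-l_j|\ge|i-j|$. Then

$$\int\Big(\sum_{i=1}^M|u_i|^2\Big)^2d^2r\,dz\le k\Big[\frac M2+10\sum_{a=1}^{M-1}(M-a)a^{-2/3}\Big]\le22.5\,kM^{4/3}.$$

Here the sum over $a$ is at most $M-1+\int_1^M(M-a)a^{-2/3}da\le\frac94M^{4/3}-2M$. Since $\int n^2\le Nn_0$, the Cauchy–Schwarz inequality gives $(Md)^2\le22.5\,QM^{4/3}$. That is,

$$M^{2/3}\le22.5\,q. \tag{16}$$

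This proves the first bound in Eq. (6).

**Including the aperture.** Orthonormal beams of aperture $\theta$ satisfy $\sum|u_i|^2\le\kappa^2/4\pi$ at every point, by Bessel's inequality. Since $\sigma N\kappa^2=qfd$, this proves the third bound in Eq. (6).

For the second bound, take the beam with the largest of the $M$ positive charges, so that $l\ge M$. It has the form

$$u=\frac{e^{il\varphi}}{\sqrt{2\pi}}\int_0^\kappa a(p)J_l(pr)e^{-ip^2z/2k}p\,dp,\qquad\int|a|^2p\,dp=1. \tag{17}$$

Put $R=l/2\kappa$. For $r\le R$ one has $J_l(pr)^2\le[(l/4)^l/l!]^2\le(e/4)^{2l}\le l^{-4/3}$. The atoms there contribute at most $qfd/(4\pi l^{4/3})$ to $d_u$.

Let $n_1$ be the density of the remaining atoms. Let $\mathcal T$ map a beam $u$ of charge $l$ to $\sqrt{n_1}\,u\in L^2(\mathbb R^3)$. These atoms contribute at most $\sigma\|\mathcal T\mathcal T^*\|$ to $d_u$. The kernel of $\mathcal T\mathcal T^*$ is $\sqrt{n_1}\,G\sqrt{n_1}$, where $G$ is the Fresnel propagator projected onto charge $l$:

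$$|G|=\frac{k}{2\pi|z-z'|}|J_l(x)|,\qquad x=\frac{krr'}{|z-z'|}.$$

Split the kernel at $|z-z'|=Z=d/4\sigma n_0$. Free propagation is unitary, so the near part has norm at most $2Zn_0=d/2\sigma$. The far part has Hilbert–Schmidt norm at most $N\sup|G|$, with the supremum taken over $r,r'\ge R$ and $|z-z'|\ge Z$.

Two published bounds apply for $l\ge1$. The first is $J_l(x)^2\le2/(\pi\sqrt{x^2-l^2})$ for $x>l$ [13, §13.74]. The second is $|J_l(x)|\le0.675\,l^{-1/3}$ for all $x\ge0$ [18]. Use the first for $x\ge2l$ and the second for $x<2l$. This gives

$$\sup|G|\le\frac{\sqrt{k/Z}}{2\pi R}+\frac{l^{2/3}}{\pi R^2}.$$

Adding all contributions,

$$1\le\frac{d_u}d\le\frac12+\frac{2q\sqrt f}{\pi l}+\frac{17\,qf}{4\pi l^{4/3}}.$$

Put $y=q\sqrt f/M$. By Eq. (16), $qf/M^{4/3}\le22.5\,y^2$. Since $l\ge M$, it follows that $1\le1.3y+63y^2$, which forces $y>1/9$. Thus $M\le9q\sqrt f$, and Eq. (6) is proved.

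**Treating filled clouds.** A beam of definite charge sees only the azimuthal average $\bar n$ of the density. Let $\mathcal N(z)$ be the number of atoms per unit length. In a filled cloud, $\bar n\le\min\{n_0,\mathcal N/\pi r^2\}$, and hence $\bar n\le r^{-1}\sqrt{n_0\mathcal N/\pi}$.

For $l\ne0$, Plancherel's theorem applied to Eq. (17) gives $\int\langle r^{-2}\rangle\,dz=\pi k/|l|$, an instance of Kato smoothing [19]. The Cauchy–Schwarz inequality then yields

$$d_u^2\le\frac{\sigma^2n_0N}{\pi}\int\langle r^{-2}\rangle\,dz=\frac Q{|l|}.$$

In addition, $l^2\langle r^{-2}\rangle\le\|\nabla_\perp u\|^2\le\kappa^2$ in every plane. Together with $\bar n\le\mathcal N/\pi r^2$, this gives $d_u\le\sigma N\kappa^2/\pi l^2$. Therefore $d_u\ge d$ requires $|l|\le\min\{q,\sqrt{qf/\pi}\}$. This proves Eq. (7) and completes the proofs of Theorems 3 and 1.
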